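# A short proof that the Shiryaev rule is asymptotically optimal for hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuh and Tartakovsky proved that, for finite-state hidden Markov models, the Shiryaev rule asymptotically minimizes moments of the detection delay as the false alarm probability tends to zero. We give a short, self-contained proof from the ergodic theorem, Markov's inequality for the posterior probability, and a majority vote. No rate of convergence in the law of large numbers is needed. The moment assumptions on the observations and the log-likelihood ratio reduce to finiteness of the Kullback–Leibler number. For priors with exponential tails, the result holds for every moment of the delay.

## 1. Previous results and what is new

Shiryaev [13] proved that thresholding the posterior probability of a change is optimal for i.i.d. observations and a geometric prior. For dependent observations, Tartakovsky and Veeravalli [15] proved first-order optimality for delay moments up to order $r$. They assumed $r$-quick convergence of the normalized log-likelihood ratio to a constant $K$. Tartakovsky [14] weakened this to $r$-complete convergence.

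The main theorem of Fuh and Tartakovsky [7, Theorem 4.1] establishes this optimality for hidden Markov models. It assumes their conditions C1–C2 and a moment of order $r+1$ for the log-likelihood ratio. Its proof has four ingredients:

1. $V$-uniform ergodicity of a chain that includes both filters [5, 6];
2. a solution of the Poisson equation for that chain;
3. a quick convergence theorem for Markov random walks [8];
4. the general theorem of [15].

One can use [14] in the last step, but a rate of convergence to $K$ must still be proved. This is the simplest earlier route I know.

The proof below uses none of the four ingredients. The ergodic theorem identifies the constant. A single inequality, (8), gives both the lower bound for all rules and, for exponential-tailed priors, the convergence of all moments. Heavy-tailed priors need in addition only a crude test, which we construct directly.

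Beyond elementary probability, the proof uses two textbook facts:

- Averages of an integrable stationary sequence converge almost surely and in $L^1$ (Birkhoff's ergodic theorem).
- A Markov chain with exactly one invariant law is ergodic when started from that law.

**Credit for ideas.** Combining an almost sure limit with uniform integrability follows Baum and Veeravalli [1]. Dayanik and Yamazaki [3] use that scheme for a different hidden Markov formulation, with uniform integrability as a condition. Comparison with a posterior-threshold rule is classical in sequential testing [12]. Lemmas 1 and 2 are in the tradition of [9, 11]. Amplifying a test by repetition is classical for i.i.d. data [10]. Douc, Moulines, Olsson and van Handel [4] separate geometrically ergodic hidden Markov models at an exponential rate through a concentration inequality. Lemma 3 is a direct substitute that is uniform in the change point.

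## 2. The theorem

### The model

The index $j=\infty$ denotes the pre-change regime and $j=0$ the post-change regime. Under $\mathsf P_j$, the process $Z_n=(X_n,Y_n)$, $n\ge0$, is a stationary Markov chain with invariant law $\Gamma_j$ and transition kernel
$$p_j(x,x')\,f_j(y'\mid x',y)\,Q(dy').$$
The state $X_n\in\{1,\dots,d\}$ is hidden, and $Y_n$ takes values in a Euclidean space. Let $\mathcal F_n=\sigma(Y_0,\dots,Y_n)$. As in [7], $\mathsf P_0$ and $\mathsf P_\infty$ are equivalent on each $\mathcal F_n$. Write $L_n$ for $d\mathsf P_0/d\mathsf P_\infty$ on $\mathcal F_n$, and put $L_{-1}=1$.

A change at time $k$ gives the observations the law $\mathsf P_k$ of [7, (3.4)]:
$$\frac{d\mathsf P_k}{d\mathsf P_\infty}\Big|_{\mathcal F_n}=\frac{L_n}{L_{k-1}}\quad(n\ge k),\qquad\text{equivalently}\qquad d\mathsf P_k=\frac{d\mathsf P_0}{L_{k-1}}\ \text{ on }\mathcal F_\infty. \tag{1}$$
Section 6 treats other conventions.

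The change point $\nu$ has prior $(\omega_k)_{k\ge0}$, and $\mathsf P$ is the joint law of $\nu$ and the observations. We assume
$$-n^{-1}\log\mathsf P(\nu>n)\to c\in[0,\infty). \tag{2}$$
Bayes' formula gives
$$\mathsf P(\nu>n\mid\mathcal F_n)=\frac1{1+R_n},\qquad R_n=\frac{L_n}{\mathsf P(\nu>n)}\sum_{k=0}^n\frac{\omega_k}{L_{k-1}}. \tag{3}$$
The Shiryaev rule is $T_A=\inf\{n\ge1:R_n\ge A\}$. For a stopping time $T\ge1$, put
$$\mathrm{PFA}(T)=\mathsf P(T<\nu),\qquad D_m(T)=\mathsf E[(T-\nu)^m\mid T\ge\nu].$$

### The Kullback–Leibler number

Vectors are rows, $|\cdot|$ is the $\ell^1$ norm, and $e_x$ is the $x$th unit vector. Define
$$M^j_n(x,x')=p_j(x,x')f_j(Y_n\mid x',Y_{n-1}),\qquad q^j_{a,n}(u)=|uM^j_{a+1}\cdots M^j_n|.$$
For a probability vector $u$, the function $q^j_{a,n}(u)$ is the density of $(Y_{a+1},\dots,Y_n)$ in regime $j$, given $Y_a$, when $X_a$ has law $u$.

Run $Z$ with the post-change kernel, and update two probability vectors by the filter recursions
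$$u^j_n=u^j_{n-1}M^j_n\,/\,|u^j_{n-1}M^j_n|.$$
Let $\Pi$ be the invariant law of the chain $W_n=(Z_n,u^0_n,u^\infty_n)$. The Kullback–Leibler number of [7] is the stationary mean of one log-likelihood increment:
$$K=\mathsf E^\Pi\log\frac{|u^0_0M^0_1|}{|u^\infty_0M^\infty_1|}. \tag{4}$$
This definition presupposes $\Pi$. For completeness, the appendix proves that it exists and is unique.

### Hypotheses and statement

**(H1)** For each $j$, the matrix $p_j$ is irreducible and aperiodic, and $f_j(Y_1\mid x,Y_0)>0$ for all $x$, $\mathsf P_j$-a.s.

**(H2)** The post-change kernel has only one invariant law, and $0<K<\infty$.

**(H3)** The pre-change chain is $V$-uniformly ergodic. That is, there are a function $V\ge1$ with $b:=\Gamma_\infty(V)<\infty$ and a sequence $\delta_\ell\to0$ such that
$$|\mathsf E^z_\infty h(Z_\ell)-\Gamma_\infty(h)|\le\delta_\ell V(z)\qquad\text{for all } z \text{ and all } |h|\le V.$$
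Here the superscript $z$ means $Z_0=z$.

Conditions C1–C2 of [7] imply all three. C1 says that each $p_j$ is irreducible and aperiodic and that both chains are $V$-uniformly ergodic, so their invariant laws are unique. C2 includes $0<K<\infty$ and the almost sure invertibility of $M^j_1$. The latter gives the positivity in (H1), because $\det M_1^j=\det p_j\prod_x f_j(Y_1\mid x,Y_0)$.

**Theorem.** *Assume (2), (H1) and (H2), and let $m>0$. If $c=0$, assume also (H3) and $\sum_k\omega_k|\log\omega_k|^m<\infty$.*

*(i) As $A\to\infty$,*
$$D_m(T_A)\sim\Big(\frac{\log A}{K+c}\Big)^m.$$

*(ii) Suppose that $\mathrm{PFA}(T_{A_\alpha})\le\alpha$ and $\log A_\alpha\sim|\log\alpha|$. The choice $A_\alpha=(1-\alpha)/\alpha$ has both properties. Then, as $\alpha\to0$,*
$$\inf_{T:\ \mathrm{PFA}(T)\le\alpha}D_m(T)\ \sim\ \Big(\frac{|\log\alpha|}{K+c}\Big)^m\ \sim\ D_m(T_{A_\alpha}).$$

This contains [7, Theorem 4.1], since the condition on the prior with exponent $r$ implies it for every $0<m\le r$. The last sentence of that theorem has a misprint, explained in Section 6. We do not need its moment of order $r+1$, the moment condition in C2, or geometric ergodicity after the change.

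## 3. The almost sure limit

**Lemma 1.** *Almost surely, under both $\mathsf P_0$ and $\mathsf P_\infty$, for every $a\ge0$ and all probability vectors $u,v$,*
$$\log\frac{q^0_{a,n}(u)}{q^\infty_{a,n}(v)}=\log L_n+O(1)\qquad(n\to\infty).$$
*The implied constant may be random.*

*Proof.* By (H1), stationarity and the equivalence of the two laws on each $\mathcal F_n$, almost surely every $M^j_n$ has the same zero entries as $p_j$. So there is an $s$ such that every product of at least $s$ consecutive matrices $M^j_n$ is strictly positive.

Let $w^j$ be the conditional law of $X_0$ given $Y_0$ under $\mathsf P_j$. Then
$$L_n=L_0\,q^0_{0,n}(w^0)/q^\infty_{0,n}(w^\infty).$$
For any probability vector $u$, the vectors $uM^j_{a+1}\cdots M^j_{a+s}$ and $w^jM^j_1\cdots M^j_{a+s}$ are strictly positive. Hence each is coordinatewise at most a constant times the other. Multiplication by further nonnegative matrices preserves these inequalities. Therefore $q^j_{a,n}(u)/q^j_{0,n}(w^j)$ stays bounded away from $0$ and $\infty$. ∎

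**Lemma 2.** *$n^{-1}\log L_n\to K$, $\mathsf P_0$-a.s.*

*Proof.* Start $W$ from $\Pi$. Then $Z$ is stationary, so by (H2) it has law $\mathsf P_0$ and is ergodic. The filter recursion gives
$$\log\frac{q^0_{0,n}(u^0_0)}{q^\infty_{0,n}(u^\infty_0)}=\sum_{i=1}^n\log\frac{|u^0_{i-1}M^0_i|}{|u^\infty_{i-1}M^\infty_i|}.$$
The summands are stationary with mean $K$. By the ergodic theorem and Lemma 1, $n^{-1}\log L_n$ converges almost surely to a limit with mean $K$. Apply Lemma 1 with fixed $u,v$, once with $a=0$ and once with $a=1$. This shows that the limit is a shift-invariant function of the observations. By ergodicity it equals $K$. ∎

By (1), Lemma 2 holds under every $\mathsf P_k$, and hence under $\mathsf P$. In particular $L_n\to\infty$, so the sum in (3) converges to a finite positive limit. With (2), this gives
$$n^{-1}\log R_n\to I:=K+c\qquad\mathsf P\text{-a.s.} \tag{5}$$
Thus $T_A$ is finite, and $T_A\to\infty$ as $A\to\infty$. For large $A$ we have $R_{T_A-1}<A\le R_{T_A}$. Taking logarithms and dividing by $T_A$ gives $(\log A)/T_A\to I$. Hence
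$$\frac{(T_A-\nu)^+}{\log A}\to\frac1I\qquad\mathsf P\text{-a.s.} \tag{6}$$

## 4. Proof of the theorem

### A comparison inequality

For any stopping time $T\ge1$, decomposing over the events $\{T=n\}$ and using (3) gives
$$\mathrm{PFA}(T)=\mathsf E\Big[\frac1{1+R_T};\,T<\infty\Big]. \tag{7}$$
In particular $\mathrm{PFA}(T_A)\le1/(1+A)$, which equals $\alpha$ when $A=(1-\alpha)/\alpha$.

On $\{T<T_A\}$ we have $R_T<A$. So (7) also gives
$$\boxed{\ \mathsf P(T<T_A)\le(1+A)\,\mathrm{PFA}(T).\ } \tag{8}$$

### The lower bound for all rules

Fix $0<\theta<1$. Put $A=\alpha^{-\theta}$ and $x=\theta^2|\log\alpha|/I$. If $\mathrm{PFA}(T)\le\alpha$, then by (8)
$$\mathsf P(T-\nu\ge x)\ \ge\ \mathsf P(T_A-\nu\ge x)-(1+A)\alpha.$$
The right side does not depend on $T$, and by (6) it tends to $1$ as $\alpha\to0$. Also $D_m(T)\ge x^m\,\mathsf P(T-\nu\ge x)$. Letting $\theta\uparrow1$, we obtain
$$\liminf_{\alpha\to0}\ |\log\alpha|^{-m}\inf_{T:\ \mathrm{PFA}(T)\le\alpha}D_m(T)\ \ge\ I^{-m}.$$
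Therefore (ii) follows from (i).

### Convergence of moments

Since $\mathsf P(T_A\ge\nu)\to1$, part (i) follows from (6) once the $m$th powers of the variables in (6) are uniformly integrable.

Put $H=0$ if $c>0$, and $H=|\log\omega_\nu|$ if $c=0$. By assumption $\mathsf EH^m<\infty$. It suffices to find a constant $C$ such that
$$\mathsf P\big(T_A-\nu>C(\log A+H+t)\big)\le e^{-t}\qquad(A\ge e,\ t\ge0). \tag{9}$$
Indeed, let $\xi_A=\big((T_A-\nu)/C-\log A-H\big)^+$. Then $\mathsf P(\xi_A>t)\le e^{-t}$ and
$$\frac{(T_A-\nu)^+}{\log A}\le C(1+H+\xi_A).$$
The $m$th powers of the right side are uniformly integrable. The value of $C$ is irrelevant, which is why crude estimates suffice.

**The case $c>0$.** By (2), $\mathsf P(\nu>n)\le C_0e^{-cn/2}$ for some $C_0\ge1$. Apply (8) to the constant rule $T\equiv n$:
$$\mathsf P(T_A>n)\le(1+A)\,\mathsf P(\nu>n)\le2C_0A\,e^{-cn/2}.$$
Taking $n=\lceil(2/c)(\log(2C_0A)+t)\rceil$ gives (9). This completes the proof for $c>0$.

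**The case $c=0$.** We use the following lemma, proved in the next section.

**Lemma 3.** *Under (H1)–(H3) there is an integer $\ell\ge1$ such that, for all $k\ge0$ and $n\ge1$, some event $E\in\mathcal F_{k+2\ell n}$ satisfies*
$$\mathsf P_k(E^c)\le2^{-n},\qquad\mathsf P_\infty(E)\le b\,2^{-n}.$$

Let $\omega_k>0$ and $N=k+2\ell n$. On $\{T_A>N\}$, formula (3) gives $L_N/L_{k-1}<A/\omega_k$. So, by (1),
$$\mathsf P_k(T_A-k>2\ell n)\le\mathsf P_k(E^c)+\frac A{\omega_k}\,\mathsf P_\infty(E)\le\frac{2bA}{\omega_k}\,2^{-n}.$$
Take $n=\lceil\log_2(2bAe^t/\omega_k)\rceil$. The right side is then at most $e^{-t}$, and $2\ell n\le C(\log A+|\log\omega_k|+t)$ with $C$ depending only on $\ell$ and $b$. Averaging over $k$ gives (9). ∎

## 5. Proof of Lemma 3: a majority vote

Fix a probability vector $v$. For a window length $\ell$, define the observable events
$$F_t=\Big\{\max_x q^0_{t,t+\ell}(e_x)>\tfrac1{16}\,q^\infty_{t,t+\ell}(v)\Big\}\in\mathcal F_{t+\ell}.$$
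We regard $F_t$ as a vote that the change has occurred.

**After the change.** Let $t\ge k$. Under $\mathsf P_k$, the conditional density of $(Y_{t+1},\dots,Y_{t+\ell})$ given $\mathcal F_t$ is a mixture of the densities $q^0_{t,t+\ell}(e_x)$. On $F_t^c$ it is at most $1/16$ of the probability density $q^\infty_{t,t+\ell}(v)$. Integrating gives, for every $\ell$,
$$\mathsf P_k(F_t^c\mid\mathcal F_t)\le\tfrac1{16}. \tag{10}$$

**Without a change.** By Lemma 2,
$$\mathsf E_\infty\min(L_\ell,1)=\mathsf E_0\min(1,1/L_\ell)\to0\qquad(\ell\to\infty).$$
So $L_\ell\to0$ in $\mathsf P_\infty$-probability, and Lemma 1 gives $\mathsf P_\infty(F_0)\to0$. Put
$$h_\ell(z)=\mathsf E^z_\infty[\mathbf 1_{F_0}V(Z_\ell)].$$
Under $\mathsf P_\infty$ the variables $V(Z_\ell)$ are identically distributed and integrable. Hence $\Gamma_\infty(h_\ell)=\mathsf E_\infty[\mathbf 1_{F_0}V(Z_\ell)]\to0$.

Let $B=b+1$. By (H3), $\mathsf E^z_\infty V(Z_i)\le BV(z)$ for all $z$ once $i$ is large. In particular $0\le h_\ell\le BV$ for large $\ell$. The Markov property and (H3), applied to $h_\ell/B$, give
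$$\mathsf E^z_\infty[\mathbf 1_{F_\ell}V(Z_{2\ell})]=\mathsf E^z_\infty h_\ell(Z_\ell)\le\big(\Gamma_\infty(h_\ell)+B\delta_\ell\big)V(z).$$
We can therefore fix $\ell$ so large that, for all $z$,
$$\mathsf E^z_\infty[\mathbf 1_{F_\ell}V(Z_{2\ell})]\le\frac{V(z)}{16B},\qquad \mathsf E^z_\infty[\mathbf 1_{F_\ell^c}V(Z_{2\ell})]\le BV(z). \tag{11}$$

**The vote.** Split the time from $k$ to $k+2\ell n$ into $n$ blocks of length $2\ell$. Block $i$ votes *yes* if $F_{k+(2i-1)\ell}$ occurs. Let $E$ be the event that at least $n/2$ blocks vote yes. Consider one pattern of votes, with $y$ yes votes.

- If $y<n/2$, successive conditioning with (10) bounds its $\mathsf P_k$-probability by $16^{-(n-y)}\le4^{-n}$.
- If $y\ge n/2$, multiply its indicator by $V(Z_{k+2\ell n})\ge1$. Apply the Markov property and (11) to each block, starting from the last. Since $\mathsf E_\infty V(Z_k)=b$, its $\mathsf P_\infty$-probability is at most $b\,(16B)^{-y}B^{n-y}\le b\,4^{-n}$.

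There are $2^n$ patterns, so summing gives both bounds. ∎

## 6. Remarks on the statement

These remarks are not used in the proof above.

**The threshold condition.** The last sentence of [7, Theorem 4.1] has $-\log\mathrm{PFA}(T_{A_\alpha})\sim\log A_\alpha$ where we have $\log A_\alpha\sim|\log\alpha|$. Ours is the condition in Theorems 2.1 and 4.2 of [7]. The printed one must be a misprint, because it holds automatically.

Indeed, (5) and (6) give $\log R_{T_A}/\log A\to1$ almost surely. By (7), for every $\varepsilon>0$,
$$\frac{1-o(1)}{1+A^{1+\varepsilon}}\le\mathrm{PFA}(T_A)\le\frac1{1+A}.$$
So $A_\alpha=\alpha^{-2}$ meets the printed condition, yet by (i) its delay moment is asymptotically $2^m$ times the optimum. Part (i) also shows that $\log A_\alpha\sim|\log\alpha|$ is necessary.

**The initial value.** In [7] the likelihood ratio of $Y_0$ may be set to $1$. This replaces $L_{-1}=1$ by $L_{-1}=L_0$, so that the law given $\nu=0$ is $\mathsf P_1$. The proof is unchanged.

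**General dependent observations.** Let the $\mathsf P_k$ be arbitrary laws that agree with $\mathsf P_\infty$ on $\mathcal F_{k-1}$ and have positive densities $L^k_n$ with respect to it on $\mathcal F_n$. Then $R_n=\sum_{k\le n}\omega_kL^k_n/\mathsf P(\nu>n)$. Suppose that
$$n^{-1}\log L^k_n\to K\in(0,\infty)\qquad\mathsf P_k\text{-a.s., for every }k. \tag{12}$$
For $n\ge k$ and $\omega_k>0$,
$$\omega_k\le\frac{\mathsf P(\nu>n)R_n}{L^k_n}\le\frac{d\mathsf P}{d\mathsf P_k}\Big|_{\mathcal F_n}.$$
The right side is a nonnegative $\mathsf P_k$-martingale, so it is almost surely bounded. Hence (5) holds. When $c>0$, Section 4 uses nothing else about the model. Thus, for exponential-tailed priors, the strong law (12) alone gives (i) and (ii) for all $m>0$. In that case the $r$-quick and $r$-complete conditions of [15] and [14] can be dropped.

**Other ways to pass the hidden state across the change.** For $k\ge1$, suppose the observations from time $k$ on have conditional density $q^0_{k-1,n}(v_k)$, where $v_k$ is any $\mathcal F_{k-1}$-measurable probability vector. Model (1) takes $v_k$ to be the post-change filter. Taking the pre-change filter gives the model in which the actual hidden state carries over.

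The theorem holds for all these models. Lemma 1 holds $\mathsf P_k$-a.s. by equivalence on each $\mathcal F_n$, so $\log(L^k_n/L_n)$ is bounded in $n$. For $a>0$, the inequality
$$\mathsf P_k\big(G\cap\{\sup\nolimits_nL^k_n/L_n\le a\}\big)\le a\,\mathsf P_0(G)$$
holds for $G\in\bigcup_n\mathcal F_n$, and hence for $G\in\mathcal F_\infty$. Letting $a\to\infty$ gives $\mathsf P_k\ll\mathsf P_0$. Lemma 2 now yields (12), and therefore (5). Sections 4 and 5 apply with $L^k_n$ in place of $L_n/L_{k-1}$.

## Appendix. The law $\Pi$ in (4) exists and is unique

This is an elementary form of the projective contraction argument of [2]. For strictly positive vectors put
$$\Delta(u,v)=\frac{\max_x(u_x/v_x)}{\min_x(u_x/v_x)}-1.$$
It is invariant under rescaling, and it dominates $|u-v|$ for probability vectors.

Let $G$ be a strictly positive matrix, and let $\theta(G)$ be its smallest entry divided by its largest. Each ratio $(uG)_y/(vG)_y$ is an average of the ratios $u_x/v_x$, with weights at least $\theta(G)v_x/|v|$. Hence
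$$\Delta(uG,vG)\le(1-\theta(G))\,\Delta(u,v).$$
Also $\Delta(uG,vG)\le\theta(G)^{-2}$ for all probability vectors $u,v$.

Extend the stationary post-change chain $Z$ to negative times, and fix $j$. Let $S_n$ be the set of normalized vectors $uM^j_{-n+1}\cdots M^j_0$, as $u$ ranges over probability vectors. These sets are nonempty, compact and decreasing. With $s$ as in Lemma 1, put $\theta_i=\theta(M^j_{-is+1}\cdots M^j_{-(i-1)s})$. Then
$$\operatorname{diam}S_{is}\le\theta_i^{-2}\prod_{1\le h<i}(1-\theta_h).$$
The sequence $(\theta_i)$ is positive and stationary, so $\limsup_i\theta_i>0$ almost surely. The bound therefore tends to $0$ along a subsequence, and $\bigcap_nS_n$ is a single point $u^j_0$.

This point is a function of $(Y_n)_{n\le0}$, and its time shifts satisfy the filter recursion. So the law of $(Z_0,u^0_0,u^\infty_0)$ is invariant for $W$. Conversely, in any two-sided stationary version of $W$, the chain $Z$ has this same law and $u^j_0$ lies in every $S_n$. This proves uniqueness. ∎
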